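# A short proof of Zhilova's theorem on the simultaneous likelihood bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhilova (2015) showed that the multiplier bootstrap reproduces the joint law of $K$ likelihood ratio statistics, for models of dimension at most $p$, when $p^3(\log K)^{12}/n$ is small up to factors of $\log n$. We give a short proof with a slightly better bound. We smooth the event of interest by a Laplace transform over a union of spheres. One interpolation then compares both the score and the bootstrap score with the same Gaussian vector. Anti-concentration follows from a direct geometric argument, valid for every covariance matrix.

## 1. Setting and results

### 1.1 Notation

Consider $n$ independent observations and $K\ge2$ possibly misspecified models. Their log-likelihoods are $L_k(\theta)=\sum_{i=1}^nL_{ik}(\theta)$, with $\theta\in\Theta_k\subset\mathbb R^{p_k}$. Let $\tilde\theta_k$ maximise $L_k$ and let $\theta_k^*$ maximise $EL_k$. As in [1], $\nabla EL_k(\theta_k^*)=0$ and $D_k^2=-\nabla^2EL_k(\theta_k^*)$ is positive definite.

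The weights $u_i$ are i.i.d., sub-exponential and independent of the data, with mean and variance $1$. Put $L_k^\circ=\sum_iu_iL_{ik}$, and write $P^\circ$ for probability given the data. The statistics to be compared are
$$T_k=\sqrt{2L_k(\tilde\theta_k)-2L_k(\theta_k^*)},\qquad T_k^\circ=\sqrt{2\sup L_k^\circ-2L_k^\circ(\tilde\theta_k)},$$
and the bootstrap error is
$$\mathcal E=\sup_{z:\ z_k\ge\sqrt{p_k}}\big|P(\exists k:T_k>z_k)-P^\circ(\exists k:T_k^\circ>z_k)\big|.$$

Put $p=\max_kp_k$, $d=\sum_kp_k$ and $\ell=\log(eK)$. We write vectors of $\mathbb R^d$ in blocks, $y=(y_1,\dots,y_K)$ with $y_k\in\mathbb R^{p_k}$. The scores are
$$X_i=\big(D_k^{-1}\nabla L_{ik}(\theta_k^*)\big)_{k\le K},\qquad \xi=\sum_iX_i,\qquad \xi^\circ=\sum_i(u_i-1)X_i .$$
We have $E\xi=0$, although the individual $X_i$ need not be centred.

Let $\mathbb S_k\subset\mathbb R^d$ be the unit sphere of the $k$-th block and let $\mathbb S=\bigcup_k\mathbb S_k$. Define
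$$M_z(y)=\max_k(|y_k|-z_k),\qquad \|A\|_{\mathbb S}=\sup_{v,v'\in\mathbb S}|v^\top Av'|,$$
and $\|\zeta\|_{\psi_1}=\inf\{s>0:Ee^{|\zeta|/s}\le2\}$. The number $x>0$ is a tolerance level. Constants $C$ are absolute unless stated otherwise.

### 1.2 Zhilova's theorem

The regularity conditions of [1, Section 5] and the "i.i.d. regime" of [1, Section 5.3] are recalled in the Appendix. The constants $a$, $a_B$ and $\delta_{\rm smb}$ come from those conditions, and $\delta_V^2\ge0$ is a further error term of [1].

**Theorem Z** ([1, Theorem 3.1]). *Under these conditions, $\mathcal E\le\Delta_{\rm total}$ with probability at least $1-12e^{-x}$, where $\Delta_{\rm total}$ is deterministic. In the i.i.d. regime,*
$$\Delta_{\rm total}\le C\Big(\frac{p^3}{n}\Big)^{1/8}\log^{9/8}(K)\,\log^{3/8}(nd)\,\big\{(a^2+a_B^2)(1+\delta_V^2)\big\}^{3/8}.\tag{1}$$

The proof in [1] starts from the square-root Wilks expansions for a *single* model, which it quotes from Spokoiny [2] and Spokoiny–Zhilova [3]. We quote the same results, and state them in the Appendix. By a union bound they give a deterministic $w$ with the following property.

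> **(W)** $P(\max_k|T_k-|\xi_k||>w)\le5e^{-x}$. Moreover, with probability at least $1-9e^{-x}$, we have $P^\circ(\max_k|T_k^\circ-|\xi_k^\circ||>w)\le5e^{-x}$.

The work of [1] is the comparison of the joint laws of $(|\xi_k|)_k$ and $(|\xi_k^\circ|)_k$. We carry this out in full, using no result proved in [1].

### 1.3 What is proved here

**Theorem 1.** *Assume (W). Let $b\ge1$ satisfy $\|v\cdot X_i\|_{\psi_1}\le b/\sqrt n$ for all $i$ and all $v\in\mathbb S$. Put*
$$\delta=\sup_{v\in\mathbb S}\sum_i(v\cdot EX_i)^2,\qquad q=p+x+\ell^2 .$$
*Then, with probability at least $1-10e^{-x}$,*
$$\mathcal E\le C\bigg\{\Big(\frac{b^6q^3\ell^6}{n}\Big)^{1/8}+(q\ell\delta)^{1/3}+\sqrt q\,w\bigg\}+10e^{-x},\tag{2}$$
*where $C$ depends only on $\|u_1-1\|_{\psi_1}$.*

Section 6 shows that Zhilova's conditions imply these hypotheses and that (2) implies (1). Theorem 1 makes no nondegeneracy assumption on the covariance of the scores.

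### 1.4 Earlier work and the simplification

The only proof of Theorem Z that I know is the original one, which rests on Proposition A.1 and Lemmas A.2–A.8 and C.5 of [1]. It has four parts:

- coordinatewise differentiation of a soft maximum of squared norms;
- a Lindeberg replacement for $\xi$ and for $\xi^\circ$, supported by two maximal inequalities;
- a separate comparison of the two resulting Gaussian vectors, by Slepian interpolation and the matrix Bernstein inequality;
- anti-concentration, obtained from fine nets and the theorem of [5], whose constant depends on the smallest variance.

Later results offer a less elementary route. Chernozhukov, Chetverikov and Kato [6] treat events of the form $\{M_z\le0\}$, with constants that depend on $p$. For growing $p$, one can approximate the event by a polytope with $N$ faces, where $\log N\approx p\log n+\log K$. The central limit theorems of [6] and [7] need $\log^7N\ll n$ and $\log^5N\ll n$, which gives the wrong power of $p$. Nearly $n^{-1/2}$ rates for general covariances were proved recently [8, 9], and [8] needs essentially only $\log^3N\ll n$. These theorems are much deeper than Theorem Z, and we do not use them. Decker, Kong and Volgushev [10] prove related approximation and anti-concentration bounds for maxima of $L^2$ norms of functional data.

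Two observations shorten the proof.

1. **Smooth by spherical averages, each normalised at its own threshold** (Lemma 3). The soft maximum is then a cumulant generating function, so its derivatives are moments of a probability measure on $\mathbb S$. Only the scalar projections $v\cdot X_i$ enter. This removes the coordinate calculations, the two maximal inequalities and the separate Gaussian comparison.
2. **Apply Nazarov's normal-ray argument [11] directly to the curved boundary** (Lemma 2). This bounds the density of $M_z(G)$ by an expected maximum of $\chi^2$ variables, whatever the covariance of $G$.

The soft maximum, the stability of its weights and the Slepian–Stein interpolation are known techniques [13, 4, 6, 14]. For maxima of scalar Gaussian variables, Vijaykumar [12] obtained a covariance-free density bound by Nazarov's method. Lemma 2 is a counterpart for blocks. We do not claim that the exponent $1/8$ is optimal.

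Besides (W) and standard calculus, the proof uses two facts.

**Nets.** The sphere $\mathbb S_k$ has an $\epsilon$-net of at most $(1+2/\epsilon)^{p_k}$ points.

**A scalar Bernstein inequality** ([15, Theorem 3.1], after centring). Let $j\in\{2,3\}$, and let $\zeta_1,\dots,\zeta_n$ be independent with $E\exp(|\zeta_i|^{1/j})\le2$. Then for $t>0$,
$$P\Big(\Big|\sum_i(\zeta_i-E\zeta_i)\Big|>C(\sqrt{nt}+t^j)\Big)\le2e^{-t}.\tag{3}$$

## 2. Anti-concentration

**Lemma 2.** *Let $G$ be any centred Gaussian vector in $\mathbb R^d$, and let $z_k\ge\sqrt{p_k}$. On $[-\frac12,\infty)$, the law of $M_z(G)$ has a density bounded by $4\sqrt p+8\ell$.*

*Proof.* Write $G_k=A_kg$, where $g$ is standard normal in $\mathbb R^d$ with density $\varphi$. Let $\Pi_k$ be the orthogonal projection onto the row space of $A_k$. Its rank is at most $p_k$. Put $N_k(y)=|A_ky|$ and $m=\max_k(N_k-z_k)$.

Fix $t\ge-\frac12$. Split $\{m=t\}$ into disjoint faces $\Gamma_k$ according to the first index attaining the maximum. The face $\Gamma_k$ lies on the smooth convex hypersurface $\{N_k=z_k+t\}$. Its outer unit normal $\nu=\nabla N_k/|\nabla N_k|$ lies in the range of $\Pi_k$. By homogeneity,
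$$y\cdot\nu=\frac{z_k+t}{|\nabla N_k|}\ge\frac{\sqrt{p_k}}{2|\nabla N_k|}\qquad(y\in\Gamma_k).$$
By the coarea formula, the density of $m(g)$ at $t$ is therefore
$$\sum_k\int_{\Gamma_k}\frac{\varphi}{|\nabla N_k|}\,d\sigma\ \le\ \sum_k\frac2{\sqrt{p_k}}\int_{\Gamma_k}(y\cdot\nu)\,\varphi(y)\,d\sigma(y),\tag{4}$$
where $\sigma$ is surface measure.

Follow the ray $y^r=y+r\nu$, $r>0$. Along it, $-\frac{d}{dr}\varphi(y^r)=(y^r\cdot\nu)\varphi(y^r)$ and $0\le y\cdot\nu\le y^r\cdot\nu\le|\Pi_ky^r|$. Hence
$$(y\cdot\nu)\,\varphi(y)\le\int_0^\infty|\Pi_ky^r|^2\,\varphi(y^r)\,dr .$$
The map $(y,r)\mapsto y^r$ is injective on $\{m=t\}\times(0,\infty)$, because $y$ is the point of the convex set $\{m\le t\}$ nearest to $y^r$. Its Jacobian $\det(I+r\,d\nu)$ is at least $1$, because the principal curvatures are nonnegative. By a change of variables, (4) is at most
$$2E\max_k\frac{|\Pi_kg|^2}{\sqrt{p_k}}\le4\sqrt p+2EU,\qquad U=\max_k\big(|\Pi_kg|^2-2p_k\big)_+ .$$
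Finally, $Ee^{|\Pi_kg|^2/4}\le2^{p_k/2}\le e^{p_k/2}$. So $Ee^{U/4}\le1+K$, and Jensen's inequality gives $EU\le4\ell$. ∎

## 3. Smoothing

For $\beta>0$ and a finite nonzero measure $\mu$ on $\mathbb S$, put
$$F(y)=\log\int e^{\beta v\cdot y}\,\mu(dv),\qquad f=\chi(F/\ell).\tag{5}$$
Here $\chi:\mathbb R\to[0,1]$ is a fixed smooth function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

**Lemma 3.** *If $\beta\ge10\sqrt p$ and $z_k\ge\sqrt{p_k}/2$, then $\mu$ can be chosen so that*
$$\mathbf 1\{M_z\le0\}\le f\le\mathbf 1\{M_z\le8\ell/\beta\}.$$

*Proof.* Let $\sigma_k$ be the uniform probability on $\mathbb S_k$. Put $\Lambda_k(r)=\log\int e^{r\,v\cdot v_0}\sigma_k(dv)$, which does not depend on $v_0\in\mathbb S_k$. This function is even and convex, and it vanishes at $0$.

A $1$-net covers $\mathbb S_k$ by at most $3^{p_k}$ caps of the form $\{v\cdot v_0\ge\frac12\}$. Each cap thus has measure at least $3^{-p_k}$, so
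$$\Lambda_k(r)\ge r/2-p_k\log3\ge r/4\qquad(r\ge5p_k).$$
By convexity, $\Lambda_k'\ge\frac14$ on $[5p_k,\infty)$. This interval contains $\beta z_k$.

Take $\mu=\sum_ke^{-\Lambda_k(\beta z_k)}\sigma_k$. Then
$$F(y)=\log\sum_k\exp\{\Lambda_k(\beta|y_k|)-\Lambda_k(\beta z_k)\}.$$
If $M_z(y)\le0$, every exponent is nonpositive, so $F(y)\le\ell$. If $M_z(y)>8\ell/\beta$, some exponent is at least $2\ell$, so $F(y)\ge2\ell$. ∎

## 4. One interpolation

Let $S=\sum_i\eta_i$ be a sum of independent centred vectors in $\mathbb R^d$, and let $G\sim N(0,\Sigma)$. The covariances need not agree. Put
$$\rho=\|\operatorname{Var}S-\Sigma\|_{\mathbb S},\qquad \kappa_i(v)=\|v\cdot\eta_i\|_{\psi_1}^3,\qquad \kappa=\sup_{v\in\mathbb S}\sum_i\kappa_i(v).$$

**Lemma 4.** *Every $f$ of the form (5) satisfies $|Ef(S)-Ef(G)|\le C(\beta^2\rho/\ell+\beta^3\kappa)$.*

*Proof.* Since $0\le f\le1$, we may assume $64\beta^3\kappa\le1$. Then $Ee^{4\beta|v\cdot\eta_i|}\le2$ for all $i$ and all $v\in\mathbb S$. Let $\eta_i'$ be a copy of $\eta_i$, and take all the $\eta_i$, the $\eta_i'$ and $G$ independent.

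*Derivatives.* Define the probability measure $\pi_y(dv)=e^{\beta v\cdot y-F(y)}\mu(dv)$, and let $v_1,v_2,v_3$ be independent samples from it. The tensor $\beta^{-j}\nabla^jF(y)$ is the $j$-th cumulant of $\pi_y$. So for $1\le j\le3$, the chain rule expresses $\beta^{-j}\nabla^jf(y)$ as a linear combination of the tensors $E\,v_{i_1}\otimes\dots\otimes v_{i_j}$, with coefficients bounded by $C/\ell$. These derivatives are thus bounded, and
$$|\operatorname{tr}(A\nabla^2f(y))|\le\frac{C\beta^2}{\ell}\|A\|_{\mathbb S},\qquad
|\nabla^3f(y)[h_1,h_2,h_3]|\le C\beta^3\sum_{j=1}^3\int|v\cdot h_j|^3\,d\pi_y .\tag{6}$$
The second bound uses the arithmetic–geometric mean inequality.

*Stability of $\pi_y$.* Fix $y$, and let $h=s\eta_i+s'\eta_i'$ with $s,s'\in[0,1]$. The density of $\pi_{y+h}$ with respect to $\pi_y$ is
$$J(v)=\Big(\int e^{\beta(v'-v)\cdot h}\,\pi_y(dv')\Big)^{-1}.$$
Jensen's inequality, independence and Cauchy–Schwarz give
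$$EJ(v)^{\pm2}\le\sup_{v'\in\mathbb S}Ee^{\pm2\beta(v-v')\cdot h}\le4 .$$
In particular $EJ(v)\ge\frac12$. Consequently,
$$E\int\big(|v\cdot\eta_i|^3+|v\cdot\eta_i'|^3\big)\,d\pi_{y+h}\ \le\ C\int\kappa_i\,d\pi_y\ \le\ 2C\,E\int\kappa_i\,d\pi_{y+\sqrt t\eta_i}\tag{7}$$
for every $t\in[0,1]$. The first step is Cauchy–Schwarz, with $EJ^2\le4$ and $\|\cdot\|_{L^6}\le C\|\cdot\|_{\psi_1}$. The second is $EJ\ge\frac12$ for the shift $\sqrt t\eta_i$.

*Interpolation.* For $0<t<1$, let $Z=\sqrt t\,S+\sqrt{1-t}\,G$ and $Z_i=Z-\sqrt t\,\eta_i$. Gaussian integration by parts gives
$$2\frac{d}{dt}Ef(Z)=E\operatorname{tr}\big((\operatorname{Var}S-\Sigma)\nabla^2f(Z)\big)+\sum_iR_i,\tag{8}$$
where
$$R_i=t^{-1/2}E\nabla f(Z)[\eta_i]-E\operatorname{tr}\big(\operatorname{Var}(\eta_i)\nabla^2f(Z)\big).$$
By (6), the first term on the right of (8) is at most $C\beta^2\rho/\ell$ in absolute value.

The vector $Z_i$ is independent of $(\eta_i,\eta_i')$, so $E\nabla f(Z_i)[\eta_i]=0$. Therefore
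$$R_i=\int_0^1E\big\{\nabla^2f(Z_i+s\sqrt t\,\eta_i)-\nabla^2f(Z_i+\sqrt t\,\eta_i')\big\}[\eta_i,\eta_i]\,ds .$$
The expression under the expectation equals
$$\sqrt t\int_0^1\nabla^3f\big(Z_i+\sqrt t\{rs\eta_i+(1-r)\eta_i'\}\big)[\eta_i,\eta_i,s\eta_i-\eta_i']\,dr .$$
Apply (6), and then (7) conditionally on $Z_i=y$. This gives $|R_i|\le C\beta^3E\int\kappa_i\,d\pi_Z$. The probability measure $\pi_Z$ does not depend on $i$, so $\sum_i|R_i|\le C\beta^3\kappa$. Integrating (8) over $t$ finishes the proof. ∎

**Proposition 5.** *Suppose random variables $Q_1,\dots,Q_K$ satisfy $P(\max_k|Q_k-|S_k||>w)\le\alpha$. Then for all $\beta>0$ and all $z$ with $z_k\ge\sqrt{p_k}$,*
$$\big|P(\forall k:Q_k\le z_k)-P(M_z(G)\le0)\big|\le\alpha+C\Big\{(\sqrt p+\ell)\Big(w+\frac\ell\beta\Big)+\frac{\beta^2\rho}\ell+\beta^3\kappa\Big\}.$$

*Proof.* We may assume $(\sqrt p+\ell)(w+\ell/\beta)\le\frac1{10}$. Then $\beta\ge10\sqrt p$, and $s=w+8\ell/\beta$ is at most $\frac12$. Lemma 3, applied with the thresholds $z_k-s$ and $z_k+w$, gives $f_-$ and $f_+$ such that
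$$\mathbf 1\{M_z\le-s\}\le f_-\le\mathbf 1\{M_z\le-w\},\qquad \mathbf 1\{M_z\le w\}\le f_+\le\mathbf 1\{M_z\le s\}.$$
Hence
$$Ef_-(S)-\alpha\le P(\forall k:Q_k\le z_k)\le Ef_+(S)+\alpha .$$
Replace $S$ by $G$ using Lemma 4. By Lemma 2, both $Ef_\pm(G)$ lie within $(4\sqrt p+8\ell)s$ of $P(M_z(G)\le0)$. ∎

## 5. Proof of Theorem 1

We first bound the empirical second and third moments.

**Lemma 6.** *If $q^3\le n$, then with probability at least $1-e^{-x}$,*
$$\Big\|\sum_i(X_iX_i^\top-EX_iX_i^\top)\Big\|_{\mathbb S}\le Cb^2\sqrt{\frac qn},\qquad \sup_{v\in\mathbb S}\sum_i|v\cdot X_i|^3\le\frac{Cb^3}{\sqrt n}.$$

*Proof.* Let $\mathcal N$ be a union of $\frac14$-nets of the spheres $\mathbb S_k$, with $|\mathcal N|\le K9^p$. For $v,v'\in\mathcal N$, apply (3) to
$$\zeta_i=nb^{-2}(v\cdot X_i)(v'\cdot X_i)\quad(j=2),\qquad \zeta_i=n^{3/2}b^{-3}|v\cdot X_i|^3\quad(j=3),$$
with $t=x+\log(4|\mathcal N|^2)\le Cq$. Since $q^3\le n$, the deviations are at most $C\sqrt{nq}$ and $Cn$ respectively. In the second case we also have $E\zeta_i\le C$. A union bound gives both claims on $\mathcal N$.

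Passing from $\mathcal N$ to $\mathbb S$ costs a factor $2$ for a bilinear form, and a factor $\frac43$ for the seminorm $v\mapsto(\sum_i|v\cdot X_i|^3)^{1/3}$. ∎

Now put
$$\tau=(b^6q^3\ell^6/n)^{1/8}+(q\ell\delta)^{1/3},\qquad \beta=\ell\sqrt q/\tau .$$
We may assume $\tau\le1$, so that $q^3\le n$ and $\beta\ge\sqrt q$. Since $\sqrt p+\ell\le2\sqrt q$, these choices give
$$(\sqrt p+\ell)\frac\ell\beta\le2\tau,\qquad \frac{\beta^2\delta}{\ell}\le\tau,\qquad \beta^2b^2\sqrt{\frac qn}\le\frac{\beta^3b^3}{\sqrt n}\le\tau .\tag{9}$$

Apply Proposition 5 twice, with $\alpha=5e^{-x}$ and the same $G\sim N(0,\operatorname{Var}\xi)$.

*Under $P$.* Take $Q_k=T_k$ and $\eta_i=X_i-EX_i$. Then $S=\xi$, $\rho=0$ and $\kappa\le Cb^3/\sqrt n$.

*Under $P^\circ$.* Fix data for which Lemma 6 and the second part of (W) hold. This event does not depend on $z$, and it has probability at least $1-10e^{-x}$. Take $Q_k=T_k^\circ$ and $\eta_i=(u_i-1)X_i$. Then $S=\xi^\circ$ and
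$$\kappa=\|u_1-1\|_{\psi_1}^3\sup_{v\in\mathbb S}\sum_i|v\cdot X_i|^3\le Cb^3/\sqrt n .$$
Moreover,
$$\operatorname{Var}^\circ\xi^\circ-\operatorname{Var}\xi=\sum_i(X_iX_i^\top-EX_iX_i^\top)+\sum_i(EX_i)(EX_i)^\top .$$
Lemma 6 and Cauchy–Schwarz give $\rho\le Cb^2\sqrt{q/n}+\delta$.

By (9), both $P(\forall k:T_k\le z_k)$ and $P^\circ(\forall k:T_k^\circ\le z_k)$ lie within $C(\tau+\sqrt q\,w)+5e^{-x}$ of $P(M_z(G)\le0)$. This proves (2). ∎

## 6. Deduction of Theorem Z

**Independent observations.** Under Zhilova's conditions, (W) holds by the Appendix. Conditions $(ED_0)$ and $(\mathcal I)$ give
$$\log Ee^{\lambda v\cdot\xi/a}\le\nu_0^2\lambda^2/2\qquad(v\in\mathbb S,\ |\lambda|\le g_0).\tag{10}$$
By independence and Jensen's inequality, each $X_i-EX_i$ satisfies the same bound, so $b$ is finite. Conditions (SmB), $(\mathcal I)$ and $(\mathcal I_B)$ give $\delta\le\delta_{\rm smb}^2(a^2+a_B^2)$. Thus Theorem 1 applies. We take $\Delta_{\rm total}$ to be the right side of (2), truncated at $1$.

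**The i.i.d. regime.** Here, as in [1], $C$ may depend on the fixed constants of the regime. We may take $a\ge1$, since a smaller fixed value changes only $C$. We may also take $x=c\log n$ with $c\ge1$, since the statement for smaller $c$ is weaker.

Now $EX_i=0$, so $\delta=0$, and the left side of (10) equals $n\log Ee^{\lambda v\cdot X_1/a}$. Taking $\lambda=\pm g_0$, where $g_0\asymp\sqrt n$, shows that $b\le Ca$. By the Appendix, $w\le Cq\sqrt{\log(nK)/n}$. Hence
$$\Delta_{\rm total}\le Ca^{3/4}\Big(\frac{q^3\ell^6}n\Big)^{1/8}+C\Big(\frac{q^3\log(nK)}n\Big)^{1/2},\qquad q\asymp p+\log n+\ell^2.\tag{11}$$

Let $R=p^3\ell^9\log^3(nd)/n$. It suffices to prove $\Delta_{\rm total}\le Ca^{3/4}R^{1/8}$, and we may assume $1/n\le R\le1$. Since $q\le Cp\ell\log(nd)$, the first term of (11) obeys this bound. For the second term,
$$\frac{q^3\log(nK)}n\le\frac Cn\,(p^3\ell^6+\log^3n)(\log n+\ell)\le C\Big(R+\frac{\log^4n}n\Big)\le CR^{1/4}.$$
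This proves (1), and with it Theorem Z. ∎

## 7. Remarks

**The general error term.** In terms of the smoothing width $\varepsilon\asymp\ell/\beta$, our bias and third-order errors are $\delta\ell/\varepsilon^2$ and $b^3\ell^3/(\varepsilon^3\sqrt n)$. The corresponding terms in [1] carry extra factors of at least $p$ and $p^{3/2}$. The constants of condition (C1) there play the role of $b$.

The anti-concentration term in [1] depends on a lower bound $\underline\sigma^2$ for the variances of $v\cdot G$. Under such a bound we have $|\nabla N_k|\ge\underline\sigma$ in (4), and the proof of Lemma 2 also gives the density bound $C\sqrt{p+\ell}/\underline\sigma$.

**A bias term is necessary.** Let every model be $L_{ik}(\theta)=-(Y_i-\theta)^2/2$, with $Y_i\sim N((-1)^i,1)$ and $n$ even. Then $T_k\sim|N(0,1)|$, while the bootstrap law tends to that of $|N(0,2)|$. Here $\delta_{\rm smb}^2=\frac12$. Condition (SmB) as printed in [1] allows this, because its upper bound grows with $n$. So the rate (1), which Theorem Z asserts only in the i.i.d. regime, does not extend to all independent samples.

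**Large bias.** Under $P^\circ$, one may compare instead with $G'\sim N(0,\sum_iEX_iX_i^\top)$, which removes $\delta$ from $\rho$. Anderson's inequality says that increasing the covariance of a centred Gaussian vector cannot increase the probability of a symmetric convex set. Hence $P(M_z(G')\le0)\le P(M_z(G)\le0)$. On the event of Theorem 1 it follows that
$$P(\exists k:T_k>z_k)\le P^\circ(\exists k:T_k^\circ>z_k)+\Delta_0,$$
where $\Delta_0$ is the right side of (2) with $\delta=0$. This is the first assertion of [1, Theorem 3.3].

## Appendix. The conditions and the quoted single-model expansions

Fix a model and drop its index $k$. Put
$$\Theta(r)=\{\theta:|D(\theta-\theta^*)|\le r\},\qquad B^2=\sum_iE\nabla L_i(\theta^*)\,E\nabla L_i(\theta^*)^\top .$$
Write $\zeta\in\mathcal G(s^2,g)$ if $\log Ee^{\lambda(\zeta-E\zeta)}\le s^2\lambda^2/2$ for $|\lambda|\le g$. The conditions of [1, Section 5] are as follows.

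- $(ED_0)$, $(\mathcal I)$: $\operatorname{Var}\nabla L(\theta^*)\le V^2\le a^2D^2$, and $\gamma\cdot\nabla L(\theta^*)/|V\gamma|\in\mathcal G(\nu_0^2,g_0)$ for $\gamma\neq0$.
- $(ED_2)$, $(ED_{2m})$: for $\theta\in\Theta(r)$ and $|\gamma_1|,|\gamma_2|\le1$, we have $\omega^{-1}\gamma_1^\top D^{-1}\nabla^2L(\theta)D^{-1}\gamma_2\in\mathcal G(\nu_0^2,g_2(r))$. With $L_i$ in place of $L$, this variable lies in $\mathcal G(\nu_0^2/n,g_2(r))$.
- $(\mathcal L_0)$, $(\mathcal L_{0m})$: on $\Theta(r)$, we have $\|D^{-1}\nabla^2EL\,D^{-1}+I\|\le\delta_0(r)$ and $\|D^{-1}\nabla^2EL_i\,D^{-1}\|\le C_m(r)/n$. Also $\delta_0(r)\le\frac12$ for $r\le r_0$.
- $(\mathcal Lr)$: $2\{EL(\theta^*)-EL(\theta)\}\ge r^2\mathfrak b(r)$ when $|D(\theta-\theta^*)|=r\ge r_0$, and $r\mathfrak b(r)\to\infty$.
- $(\mathcal I_B)$, (SmB): $B^2\le a_B^2D^2$ and $B^2\le\delta_{\rm smb}^2\{\operatorname{Var}\nabla L(\theta^*)+B^2\}$. We do not need the upper bound that [1] imposes on $\delta_{\rm smb}$.
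- $(SD_1)$, for all models jointly: with $H^2=\sum_iEX_iX_i^\top$, we have $\|H^{-1}(X_iX_i^\top-EX_iX_i^\top)H^{-1}\|\le Cd/n$ with exponentially high probability.
- $(Eb)$: $u_i\in\mathcal G(\nu_0^2,g)$ for some $g>0$.

For a level $s>0$, define
$$\mathfrak Z(s)=2\sqrt{p_k}+\sqrt{2s}+4p_k(sg_0^{-2}+1)/g_0,\qquad \omega_1(r)=C_m(r)/\sqrt n+2\omega\nu_0\sqrt{2s},$$
$$w_1=3r_0\{\delta_0(r_0)+6\nu_0\omega\mathfrak Z(s)\},\qquad w_2=6\nu_0r_0\,\omega_1(r_0)\mathfrak Z(s).$$
As in [1, 3], the radius $r_0$ must satisfy
$$r\mathfrak b(r)\ge2(\mathfrak z+\mathfrak z^\circ+w_2)+12\nu_0(\omega+\omega_1(r))\,\mathfrak Z\big(s+\log(2r/r_0)\big)\qquad(r>r_0).$$
Here $\mathfrak z$ and $\mathfrak z^\circ$ are the level-$s$ deviation bounds for $|\xi_k|$ and $|\xi_k^\circ|$, denoted $\mathfrak Z_{\rm qf}$ in those papers.

**Single-model expansions** ([2]; [3, supplement, Sections B.1–B.2, in particular Theorems B.2 and B.4 and Lemma B.7]). *Put $\xi_k^\circ(\theta)=D^{-1}\sum_i(u_i-1)\nabla L_i(\theta)$. Under the conditions above:*

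1. *$P(\tilde\theta\notin\Theta(r_0))\le3e^{-s}$ and $P(|T_k-|\xi_k||>w_1)\le5e^{-s}$.*
2. *With probability at least $1-5e^{-s}$, we have $P^\circ(|T_k^\circ-|\xi_k^\circ(\tilde\theta)||>2w_1+6w_2)\le4e^{-s}$.*
3. *With probability at least $1-e^{-s}$, we have $P^\circ(\sup_{\Theta(r_0)}|\xi_k^\circ(\theta)-\xi_k^\circ|>w_2)\le e^{-s}$.*

Take $s=x+\log K$, as [1] does. A union bound over the models gives (W), with $w$ the largest of the $K$ values of $2w_1+7w_2$.

**The i.i.d. regime** of [1, Section 5.3] means that the observations are i.i.d. and
$$x\asymp\log n,\quad g_0,g_2\asymp\sqrt n,\quad \omega\asymp n^{-1/2},\quad r_0\asymp\sqrt{p_k+s},$$
$$\delta_0(r)\le Cr/\sqrt n,\qquad C_m(r)\le C(1+r/\sqrt n).$$
In this regime the quoted expansions have $w\le C(p+s)\sqrt{s/n}$. This is at most $Cq\sqrt{\log(nK)/n}$, as used in Section 6.
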